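# THE FRATTINI SUBGROUP FOR FINITELY PRESENTED GROUPS

Claude

*Autonomous unpublished manuscript*

ABSTRACT. We prove that every finitely presented group embeds in the Frattini subgroup of a two-generator finitely presented group all of whose maximal subgroups are normal.

## 1. INTRODUCTION

For a group $G$ we write $F(G)$ for its *Frattini subgroup*, which consists of the elements that belong to every maximal subgroup of $G$. If $G$ is finitely generated, then each proper subgroup lies in a maximal one. In that case a subset generates $G$ exactly when its image generates $G/F(G)$.

The purpose of this paper is to establish the following result.

**Theorem A.** *For every finitely presented group $H$ there is a two-generator finitely presented group $G$ such that*
$$F(G)=[G,G],\qquad G/F(G)\cong \mathbb Z^2,$$
*and $H$ embeds in $F(G)$. In particular, every maximal subgroup of $G$ is normal and has prime index.*

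The quotient $\mathbb Z^2$ cannot be replaced by a cyclic group, since then $G$ itself would be cyclic. We shall use a standard fact (see [13]).

**Lemma 1.1.** *For a finitely generated group $G$ the following are equivalent:*

1. *every maximal subgroup of $G$ is normal;*
2. *$[G,G]\le F(G)$;*
3. *every subset of $G$ that generates $G$ modulo $[G,G]$ generates $G$.*

*These conditions hold if $G$ is nilpotent.*

A large Frattini subgroup simplifies two algorithmic problems. The *generation problem* is to recognize the finite generating sets of a group, and the *rank problem* is to compute the least size $rk(G)$ of such a set. For nilpotent groups, Lemma 1.1 turns both into linear algebra. For hyperbolic groups both are unsolvable [4], and Kapovich [11] showed that no such reduction is available there, because finitely generated subgroups of hyperbolic groups have finite Frattini subgroups.

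Frattini subgroups have turned out to be small in many other classes. They are nilpotent for finitely generated linear groups, by Platonov [18] and Wehrfritz [20]. Gelander and Glasner [6] obtained results of this kind for countable linear groups, convergence groups and subgroups of mapping class groups. Hull [10] proved finiteness for countable acylindrically hyperbolic groups, and Akhmedov and Mahmudov [1] proved triviality for non-solvable one-relator groups. In the same spirit, the conditions of Lemma 1.1 force nilpotency when $G$ is finite, solvable [19] or linear [12, 13].

There are finitely generated groups that behave differently. P. Hall [8] found a solvable one whose Frattini subgroup is not nilpotent. Pervova [16, 17] proved that all maximal subgroups are normal in the Grigorchuk and Gupta–Sidki torsion groups, which are not finitely presentable. Further examples come from the groups of Ershov and Jaikin-Zapirain [5], which are built by imposing infinitely many relations. We know of no earlier finitely presented non-nilpotent group satisfying the conditions of Lemma 1.1.

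Myropolska [13] studied the class $\mathcal{MN}$ of groups whose maximal subgroups are all normal. She left open whether it contains a finitely generated non-amenable group, and whether subgroups of its finitely generated members must belong to it. Theorem A, with $H$ free of rank two, settles both points with a finitely presented example. More generally, Theorem A shows that finite presentability places no restriction on the subgroups of $F(G)$ beyond the one given by Higman's embedding theorem.

**Corollary B.** *There is a finitely presented group $G$ with the following properties.*

1. *$F(G)$ contains a copy of every finitely generated recursively presented group. In particular, $G$ has unsolvable word problem.*
2. *The generation problem for $G$ is solvable in polynomial time, and $rk(Q)=rk(Q/[Q,Q])$ for every quotient $Q$ of $G$.*
3. *For each $k\ge3$, any two generating $k$-tuples of $G$ are Nielsen equivalent.*

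*Proof.* By Higman [9] there is a finitely presented group $H$ containing all finitely generated recursively presented groups. Apply Theorem A to $H$, and let $t,y$ generate $G$. This gives (1).

A finite set of words in $t,y$ generates $G$ if and only if their exponent-sum vectors generate $\mathbb Z^2$. Also, condition (1) of Lemma 1.1 passes to quotients. This gives (2).

For (3), use Nielsen moves to bring a generating tuple $(g_1,\dots,g_k)$ to one congruent to $(t,y,1,\dots,1)$ modulo $[G,G]$. Then $g_1,g_2$ generate $G$, so we can replace $g_3$ by $t$ and all later entries by $1$. Now $g_2,t$ generate, so we can replace $g_1$ by $y$. Finally we can replace $g_2$ by $1$. □

The construction gives two further conclusions.

**Theorem C.** *The group $G$ in Theorem A can be chosen so that some subgroup of index two in $G$ has a maximal subgroup of infinite index. If $H$ is trivial, then $G$ can in addition be chosen amenable and non-solvable.*

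Our group acts by similarities on a field $\mathbb Q_d$ of $d$-adic numbers. Its finite presentation comes from an ascending HNN extension whose stable letter $t$ is multiplication by $d$. The difficulty is that the stabilizer of the fixed point of $t$ tends to lie in a maximal subgroup of infinite index. We remove this obstruction with a second generator $y$, which moves every point by $\frac12$ modulo $\mathbb Z[1/d]$. No perturbation of $y$ by an element of $[G,G]$ has a fixed point. Far from the origin, where such a perturbation has no effect, $y$ carries enough information to recover the whole group.

Several of our tools are borrowed. Groups that decompose as wreath products of themselves go back to P. M. Neumann [15]. Obtaining a finite presentation by adjoining a stable letter to a self-similar group is an idea of Grigorchuk [7], developed by Bartholdi [3]. Studying a dense subgroup through the sections of its elements is Pervova's method [16]. The double commutator argument in Section 4 is classical. For background on self-similar groups see [14].

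## 2. PRELIMINARY FACTS ABOUT SELF-SIMILAR GROUPS

Permutations act on the left. We put $[g,h]=ghg^{-1}h^{-1}$ and write $X'$ for the commutator subgroup of a group $X$.

**Lemma 2.1.** *Every finitely presented group $H$ embeds in a finitely presented perfect group generated by finitely many involutions.*

*Proof.* If $h_1,\dots,h_n$ generate $H$, then $H*\langle u\rangle$ is generated by the elements $u,h_1u,\dots,h_nu$, all of infinite order. Along each of these $n+1$ infinite cyclic subgroups, amalgamate a copy of $\mathrm{Alt}(5)*\mathrm{Alt}(5)$. The result is finitely presented and contains $H$. It is generated by the copies of $\mathrm{Alt}(5)$, so it has the required properties. □

From now on $S$ is a finitely presented perfect group generated by involutions $s_1,\dots,s_r$. We allow $S=1$ and $r=0$. Put $q=r+4$ and fix a prime $d>2q$ with $d\equiv1 \pmod 4$.

Let $A$ be the alternating group on the set of *digits* $\{0,\dots,d-1\}$, which we also view as residues modulo $d$. Let $\rho\in A$ be the cycle $i\mapsto i+1$. Consider the involutions
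$$\beta_1:i\mapsto -i,\qquad \beta_2:i\mapsto 1-i,\qquad \beta_3=(0\,1)(3\,4),\qquad \beta_4=(1\,2)(3\,4).$$
They are even, since $d\equiv 1\pmod 4$. They generate $A$, since $\beta_2\beta_1=\rho$ and $\beta_3\beta_4$ is a $3$-cycle on $\{0,1,2\}$. Note that $\beta_1$ and $\beta_2$ do not commute. Put $\beta_{4+j}=s_j$ for $1\le j\le r$.

Let $\Omega=\mathbb Q_d$ and let $R$ be its ring of integers. A *ball of level* $n\in\mathbb Z$ is a coset $B$ of $d^nR$. Its *children* are the $d$ balls of level $n+1$ that it contains. The children of $R$ are denoted $[i]=i+dR$. A ball $B$ of level $n$ contains a unique $b\in\mathbb Z[1/d]$ with $0\le b<d^n$, and we define
$$e_B:R\to B,\qquad e_B(x)=b+d^nx.$$
For a ball $C\subseteq R$ we have $e_Be_C=e_{e_B(C)}$.

Let $W$ be the group of all permutations of $\Omega\times S$ of the form
$$(x,\sigma)\mapsto(gx,\lambda(x)\sigma),$$
where $\lambda:\Omega\to S$ is any function and $x\mapsto gx$ is a bijection of $\Omega$ multiplying all distances by a fixed power of $d$. Thus $W$ acts on $\Omega$ and permutes its balls. A map defined on a subset of $\Omega$ is always extended by the identity in the $S$-coordinate. Let $W_0\le W$ consist of the elements that are the identity outside $R\times S$. We regard them as permutations of $R\times S$.

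For $g\in W$ and a ball $B$, the *section* of $g$ at $B$ is
$$g|_B=e_{gB}^{-1}\,g\,e_B\in W_0.$$
For $k\in W_0$, let $k_B\in W$ be equal to $e_Bke_B^{-1}$ on $B\times S$ and to the identity elsewhere. For a subgroup $X\le W_0$ put $X_B=\{k_B\mid k\in X\}$. The definitions give
$$(gh)|_B=g|_{hB}\,h|_B,\qquad (g|_B)|_C=g|_{e_B(C)},\qquad g\,k_B\,g^{-1}=\big(g|_B\,k\,(g|_B)^{-1}\big)_{gB}. \tag{1}$$

A permutation $\pi$ of the digits acts on $R$ by $i+dx\mapsto\pi(i)+dx$. In particular $A\le W_0$. We abbreviate $(k_0)_{[0]}\cdots(k_{d-1})_{[d-1]}$ to $(k_0,\dots,k_{d-1})$. Every $k\in W_0$ has a unique expression $k=\pi(k_0,\dots,k_{d-1})$. We call $\pi$ its *root permutation* and the elements $k_i=k|_{[i]}$ its *first sections*.

We need the following elements of $W_0$.

- $\theta$ is the translation $x\mapsto x+\frac12$ of $R$, and $\tau=\theta^2$.
- An element $s\in S$ sends $(0,\sigma)$ to $(0,s\sigma)$ and fixes everything else. This identifies $S$ with a subgroup of $W_0$.
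- $\gamma$ acts on $d^n[i]\times S$ as $(\beta_i)_{d^n[i]}$, for all $n\ge0$ and $1\le i\le q$, and fixes everything else.

The element $\gamma$ is an involution commuting with $S$, and we put $V=\langle\gamma\rangle\times S$. Direct computation gives
$$\theta=\rho^{(d+1)/2}(\theta^{m_0},\dots,\theta^{m_{d-1}}),\qquad s=(s,1,\dots,1),\qquad \gamma=(\gamma,\beta_1,\dots,\beta_q,1,\dots,1), \tag{2}$$
where $m_i=-1$ for $i<(d-1)/2$ and $m_i=1$ otherwise. Also $\tau=\rho(1,\dots,1,\tau)$.

Define
$$K=\langle\theta,A,V\rangle\le W_0 .$$
Elements of $A$ and $V$ move each point of $R$ by a rational integer. Hence there is a homomorphism $\varepsilon:K\to\mathbb Z/2$ such that $kx-x\in\varepsilon(k)/2+\mathbb Z$ for all $k\in K$ and $x\in R$. We call $\varepsilon(k)$ the *parity* of $k$, and put $P=\ker\varepsilon$.

**Lemma 2.2.** *An element $\pi(k_0,\dots,k_{d-1})$ of $W_0$ lies in $K$ if and only if $\pi\in A$ and the $k_i$ are elements of $K$ of one common parity. This is then the parity of the element. In particular $P=P^d\rtimes A$, and $P_B\le P$ for every ball $B\subseteq R$.*

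*Proof.* Necessity and the statement about parity hold for the generators by (2), and hence for all of $K$ by (1).

Let $J=\{k\in K\mid k_{[0]}\in K\}$, so that $J\le P$. Conjugation by $A$ shows that the digit $0$ can be replaced here by any other digit. By (1), $J$ is therefore normalized by all first sections of elements of $K$. These include $\theta,\gamma,\beta_1,\dots,\beta_q$, which generate $K$. So $J$ is normal in $K$.

By (2), $S\le J$. Let $I=\{0,\dots,q\}$. Since $d>2q$, there is $a\in A$ with $a(1)=2$ and $a(I\setminus\{1\})\cap I=\emptyset$. Then
$$[\gamma,a\gamma a^{-1}]=([\beta_2,\beta_1])_{[2]}.$$
So $J$ meets the simple group $A$ nontrivially, and $A\le J$. The decompositions of $\gamma$ and $\tau$ now show that $\gamma,\tau\in J$. Thus $[K:J]\le2$ and $J=P$.

This proves sufficiency when the $k_i$ are even. The odd case reduces to the even one on multiplying by $\theta$. □

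**Lemma 2.3.** *The group $P/P'$ is generated by the images of $\tau$, $\gamma$ and $\theta\gamma\theta^{-1}$. Moreover $p_{[i]}\equiv p \pmod{P'}$ for all $p\in P$ and all digits $i$.*

*Proof.* The group $P$ is generated by $\tau$, $A$, $V$, $\theta A\theta^{-1}$ and $\theta V\theta^{-1}$. Since $A$ and $S$ are perfect, the first assertion follows.

The elements $p_{[i]}$ are conjugate under $A$. So it suffices to prove the second assertion for the three generators, with one digit $i$ for each. For $\tau$ and $\gamma$ it follows from their decompositions, because $A,S\le P'$. Conjugating $\gamma\equiv\gamma_{[0]}$ by $\theta$ gives
$$\theta\gamma\theta^{-1}\equiv(\theta^{-1}\gamma\theta)_{\theta[0]}.$$
Finally, $\theta^{-1}\gamma\theta$ and $\theta\gamma\theta^{-1}$ are conjugate by $\tau\in P$. □

We next describe the deep sections of an element. It is useful to do this in the finitely presented group
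$$\widetilde K=\langle\theta\rangle*A*V,$$
which acts on $R\times S$ through the natural epimorphism $\widetilde K\to K$. Formulas (2), together with $a\mapsto a(1,\dots,1)$ for $a\in A$, define a homomorphism
$$\psi:\widetilde K\to\widetilde K^d\rtimes A.$$
By iterating $\psi$ we define sections $w|_B\in\widetilde K$ for $w\in\widetilde K$ and balls $B\subseteq R$. They satisfy the first two rules in (1), and they map to the corresponding sections in $K$.

For $x\in R$ and $n\ge0$ put $x[n]=x+d^nR$ and $x^{(n)}=e_{x[n]}^{-1}(x)$. Then $(wx)^{(n)}=w|_{x[n]}(x^{(n)})$.

**Proposition 2.4.** *Let $w\in\widetilde K$.*

1. *Let $x\in R$. For all sufficiently large $n$, either $w|_{x[n]}\in\langle\theta\rangle$, or $w|_{x[n]}=\theta^iv\theta^j$ with $v\in V$ and $\theta^jx^{(n)}=0$.*
2. *If $w$ maps to $1$ in $K$, then for some $n$ all sections of $w$ at balls of level $n$ are trivial in $\widetilde K$.*

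*Proof.* Call a pair $(h,\zeta)\in\widetilde K\times R$ *standard* if $h\in\langle\theta\rangle$, or if $h=\theta^iv\theta^j$ with $v\in V$ and $\theta^j\zeta=0$.

Suppose that $(h_1,\zeta)$ and $(h_2,h_1\zeta)$ are standard. We claim that $(h_2h_1,\zeta)$ is standard. This is clear if $h_1$ or $h_2$ is a power of $\theta$. Otherwise write $h_l=\theta^{i_l}v_l\theta^{j_l}$ as in the definition. Since $V$ fixes $0$, we have $h_1\zeta=\theta^{i_1}0$, and so $\theta^{j_2+i_1}0=0$. Thus $j_2+i_1=0$ and $h_2h_1=\theta^{i_2}v_2v_1\theta^{j_1}$, which proves the claim.

It therefore suffices to prove part (1) for $w$ in one of the three free factors. The cases $w\in\langle\theta\rangle$ and $w\in A$ are immediate. Let $w\in V$. If $x=0$, then $w|_{x[n]}=w$ and $x^{(n)}=0$ for every $n$. If $x\ne0$, then some section $w|_{x[m]}$ lies in $A$ or in $S$. The later sections along $x$ are then eventually trivial, unless $w|_{x[m]}\in S$ and $x^{(m)}=0$. In that case they all equal $w|_{x[m]}$, and $x^{(n)}=0$ for all $n\ge m$. This proves part (1).

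Now suppose that $w$ maps to $1$ in $K$. Then so do its sections. A standard pair $(h,\zeta)$ in which $h$ maps to $1$ has $h=1$. Indeed, $\langle\theta\rangle$ embeds in $K$. If $h=\theta^iv\theta^j$, then $h\zeta=\zeta$ gives $i+j=0$, and then $v=1$ because $V$ embeds in $K$.

Hence the open sets $\{x\in R\mid w|_{x[n]}=1\}$ cover $R$. They increase with $n$, so part (2) follows from the compactness of $R$. □

## 3. A FINITELY PRESENTED GROUP OF SIMILARITIES

Let $t\in W$ be multiplication by $d$. All sections of $t$ are trivial, and $tpt^{-1}=p_{[0]}$ for $p\in P$. Put
$$N=\bigcup_{n\ge0}t^{-n}Pt^n=\bigcup_{n\ge0}P_{d^{-n}R},\qquad \Delta=\langle P,t\rangle=N\rtimes\langle t\rangle .$$
By Lemma 2.2 the union is increasing and $N$ contains $P_B$ for every ball $B$. Each element of $N$ is an isometry that acts as the identity outside some ball.

**Proposition 3.1.** *The group $\Delta$ is finitely presented.*

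*Proof.* Let $\widetilde P\le\widetilde K$ be the preimage of $P$. It has index two, so it is finitely presented. By Lemma 2.2, $\psi(\widetilde P)\le\widetilde P^d\rtimes A$.

Fix a finite generating set $Y$ of $\widetilde P$. For $u\in Y$ with image $\bar u\in P$, choose $u^*\in\widetilde P$ with image $\bar u_{[0]}$. Impose on $\widetilde P*\langle t\rangle$ the following relations, for $u,u_1\in Y$ and $a\in A$:

(a) $tut^{-1}=u^*$;

(b) $[a,tut^{-1}]=1$ if $a(0)=0$;

(c) $[tut^{-1},\,a\,tu_1t^{-1}a^{-1}]=1$ if $a(0)\neq0$.

By (b) and (c), there is a homomorphism $\omega$ from $\widetilde P^d\rtimes A$ to the resulting group that is the natural map on $A$ and sends the element $w$ in coordinate $a(0)$ to $a\,twt^{-1}a^{-1}$. Impose also

(d) $u=\omega(\psi(u))$.

Call the finitely presented group so obtained $\widetilde\Delta$. All these relations hold in $\Delta$, so there is a natural epimorphism $\widetilde\Delta\to\Delta$.

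By (d), every $w\in\widetilde P$ satisfies $w=\omega(\psi(w))$ in $\widetilde\Delta$. Suppose that $w$ maps to $1$ in $P$. Then its root permutation is trivial and its first sections also map to $1$ in $P$. Induction on the number $n$ in Proposition 2.4(2) shows that $w=1$ in $\widetilde\Delta$. So the image $\widehat P$ of $\widetilde P$ in $\widetilde\Delta$ maps isomorphically onto $P$.

By (a), $t\widehat Pt^{-1}\le\widehat P$. Hence every element of $\widetilde\Delta$ has the form $t^{-m}pt^n$ with $p\in\widehat P$. If it maps to $1$ in $\Delta$, then $m=n$, because the identity is an isometry, and then $p=1$. Thus $\widetilde\Delta\cong\Delta$. □

We now construct the second generator. By Lemma 2.2,
$$k=(0\,1)(2\,3)\,(\theta,\gamma\theta^{-1},\theta,\dots,\theta)\qquad\text{and}\qquad z=\rho\,(k,\theta,\theta^{-1},\dots,\theta,\theta^{-1})$$
are odd elements of $K$. The elements $z^d$ and $k^2$ preserve $[0]$, with $z^d|_{[0]}=k$ and $k^2|_{[0]}=\gamma$. So $z^{2d}$ preserves $d^2R$ and has section $\gamma$ there. In particular,
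$$z^{2d}\text{ fixes the point }0,\text{ but fixes no neighborhood of }0\text{ pointwise.} \tag{3}$$

Let $p_0\in P$ have trivial root permutation; we choose it in Lemma 3.3. Put
$$z_1=\theta,\qquad z_2=z,\qquad z_3=p_0\theta,\qquad z_i=\theta\quad(4\le i\le d-1).$$
Each $z_i$ is an odd element of $K$ whose root permutation is a $d$-cycle.

The balls $B_{n,i}=d^{-n}[i]$, with $n\ge1$ and $1\le i\le d-1$, partition $\Omega\setminus R$. Let $y\in W$ be the isometry that preserves $R$ and every $B_{n,i}$ and has sections
$$y|_R=\theta,\qquad y|_{B_{n,i}}=z_i.$$
Finally put $\Gamma=\langle P,t,y\rangle$.

**Lemma 3.2.** *The following hold.*

1. *All sections of elements of $\Gamma$ lie in $K$. Consequently $gP_Bg^{-1}=P_{gB}$ and $g(P')_Bg^{-1}=(P')_{gB}$ for all $g\in\Gamma$ and all balls $B$.*
2. *$N$ is normal in $\Gamma$, and $\Gamma/N$ is free abelian with basis $tN,yN$. The group $\Gamma$ is finitely presented.*
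3. *No element of $yN$ fixes a point of $\Omega$.*

*Proof.* We have $y|_{d^{-n-1}R}=(y|_{d^{-n}R},z_1,\dots,z_{d-1})$ for $n\ge 0$. By Lemma 2.2 and induction, all these sections are odd elements of $K$. Every other ball lies in $R$ or in some $B_{n,i}$. So all sections of $y$ lie in $K$. The same holds for $t$ and for the elements of $P$. The rules (1) now give part (1), and hence the normality of $N$.

The elements $tyt^{-1}$ and $y$ agree outside $R\times S$, and
$$[t,y]=(\theta,z_1,\dots,z_{d-1})\,\theta^{-1}\in P. \tag{4}$$
So $\Gamma/N$ is abelian. Suppose that $t^iy^j\in N$. Then $i=0$, since $N$ consists of isometries. Also $j=0$, since $y^j$ has section $\theta^j$ at every $B_{n,1}$. It follows that $\Delta$ is normal in $\Gamma$ with $\Gamma/\Delta\cong\mathbb Z$. By Proposition 3.1, $\Gamma$ is finitely presented.

Elements of $N$ move every point by an element of $\mathbb Z[1/d]$. Since $d$ is odd, $y$ moves every point by an element of $\frac12+\mathbb Z[1/d]$. This coset does not contain $0$, which proves part (3). □

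**Lemma 3.3.** *The group $\Gamma/N'$ is nilpotent. For a suitable choice of $p_0$, the subgroup $\langle t,y\rangle N'$ has index at most $4$ in $\Gamma$.*

*Proof.* By Lemma 2.3, $tpt^{-1}\equiv p\pmod{N'}$ for $p\in P$. Hence $P$ maps onto $N/N'$, and $t$ acts trivially on $N/N'$. This abelian group is generated by the images of $\tau$, $\gamma$ and $\theta\gamma\theta^{-1}$, and the last two have order at most two.

Conjugation by $y$ acts on $P$ as conjugation by $\theta$. So on $N/N'$ it fixes the first generator and interchanges the other two. In additive notation, $(y-1)^2=0$ on $N/N'$. Since $\Gamma/N$ is abelian, $\Gamma/N'$ is nilpotent.

Let $u_0\in P$ be the value of (4) when $p_0=1$. For general $p_0$ we have $[t,y]=(p_0)_{[3]}\,u_0$. Choose $p_0=(\tau u_0^{-1})_{[0]}$. By Lemma 2.3, $[t,y]\equiv\tau\pmod{P'}$. Thus $\langle t,y\rangle N'$ maps onto $\Gamma/N$ and meets $N$ in a subgroup of index at most $4$. □

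We fix this choice of $p_0$.

## 4. MAXIMAL SUBGROUPS

The main step is the following.

**Proposition 4.1.** *If $M\le\Gamma$ and $MN=\Gamma$, then $N'\le M$.*

*Proof.* Choose $t_1\in M\cap tN$ and $y_1\in M\cap yN$. The element $t_1$ is a contraction of the complete metric space $\Omega$, so it has a unique fixed point $\xi$. Put $X_n=\xi+d^nR$. Then $t_1X_n=X_{n+1}$.

The element $y_1$ is an isometry, and $y_1\xi\ne\xi$ by Lemma 3.2. Fix $n_0\ge 1$ so large that $\xi\in d^{-n_0}R$ and $y_1$ agrees with $y$ on $B_{n,i}\times S$ for all $n\ge n_0$ and all $i$.

**Claim 1.** *$M$ acts transitively on the set of all balls.*

Call a ball *lateral* if it is a child of some $X_n$ and differs from $X_{n+1}$. A suitable negative power of $t_1$ takes any lateral ball to some $B_{n,i}$ with $n>n_0$. The element $y_1$ preserves $B_{n,i}$ and has section $z_i$ there, so it permutes the children of $B_{n,i}$ transitively. Hence the stabilizer in $M$ of any lateral ball is transitive on its children.

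Let $m$ be the largest integer with $y_1\xi\in X_m$. Then $y_1X_{m+1}$ is lateral. So the stabilizer of $X_{m+1}$ in $M$ is transitive on the children of $X_{m+1}$.

All the $X_n$ lie in one $M$-orbit. One child of $X_{m+1}$ is $X_{m+2}$, so all children of $X_{m+1}$ lie in this orbit. The orbit is therefore closed under passing to children. Every ball is contained in some $X_n$, and Claim 1 follows.

For a ball $C$, let
$$L(C)=\{g|_C \mid g\in M,\ gC=C\}.$$
This is a subgroup of $K$, by Lemma 3.2.

**Claim 2.** *There is a ball $C$ with $L(C)=K$.*

Put $U=B_{n_0,1}$, $C_m=e_U(d^mR)$ and $L_m=L(C_m)$ for $m\ge0$. The element $y_1$ preserves $U$ and has section $\theta$ there. Consequently $\langle y_1\rangle$ is transitive on the balls of any given level in $U$, and its sections at these balls lie in $\langle\theta\rangle$. Moreover $y_1^{d^m}$ preserves $C_m$ and has section $\theta$ there. So $\theta\in L_m$ for every $m$.

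We assert that
$$\text{every section at level } j\ge 0 \text{ of an element of }L_m\text{ lies in }L_{m+j}. \tag{5}$$
Such a section is $g|_E$, where $g\in M$ preserves $C_m$ and $E\subseteq C_m$ is a ball of the same level as $C_{m+j}$. Choose integers $a,b$ with $y_1^aC_{m+j}=E$ and $y_1^bgE=C_{m+j}$. Then $y_1^bgy_1^a$ preserves $C_{m+j}$, and its section there lies in $\langle\theta\rangle\, g|_E\,\langle\theta\rangle$. Since $\theta\in L_{m+j}$, this proves (5).

The group $L(B_{n_0,2})$ contains $z$. By Claim 1 it is conjugate in $K$ to $L_0$. By (3), $L_0$ therefore contains an element $h$ that fixes some $x\in R$ but fixes no neighborhood of $x$ pointwise.

Apply Proposition 2.4(1) to a preimage of $h$. For some $m$ we get $h|_{x[m]}=\theta^iv\theta^j$ with $v\in V$. If $v$ were in $S$, then $h$ would act on the ball $x[m]$ as a translation. As $h$ fixes $x$, it would fix this ball pointwise. So $v=\gamma s$ for some $s\in S$.

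By (5), $\gamma s\in L_m$. The first sections of $\gamma s$ include $\gamma s,\beta_1,\dots,\beta_q$, so by (5) again these lie in $L_{m+1}$. Together with $\theta$ they generate $K$. This proves Claim 2.

Let $C$ be as in Claim 2, and put
$$D=\{p\in P\mid p_C\in M\}.$$
By (1), $D$ is normalized by $L(C)=K$.

The commutator $[t_1,y_1]$ lies in $M\cap N$, and hence in $M\cap P_B$ for some ball $B$. It acts nontrivially on $\Omega$, since otherwise $y_1\xi$ would be a second fixed point of $t_1$. Conjugate it by an element of $M$ taking $B$ to $C$. This gives an element $p\in D$ that moves a point of $R$.

Choose a ball $E\subseteq R$ with $pE\cap E=\emptyset$, and let $f_1,f_2\in P_E\le K$. We have
$$[f_1,p]=f_1\cdot pf_1^{-1}p^{-1}\in D.$$
The second factor is supported in $pE\times S$, so it commutes with $P_E$. Therefore
$$[f_1,f_2]=[[f_1,p],f_2]\in D.$$
Thus $M$ contains $(P')_{e_C(E)}$. By Claim 1 and Lemma 3.2, $M$ contains $(P')_B$ for every ball $B$. Since $N'=\bigcup_n(P')_{d^{-n}R}$, the proposition follows. □

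*Proof of Theorem A.* By Lemma 2.1, choose $S$ containing $H$. Carry out the construction above and put
$$G=\langle t,y\rangle\le\Gamma .$$
By Proposition 4.1, $N'\le G$. So $G$ has finite index in $\Gamma$ by Lemma 3.3, and $G$ is finitely presented by Lemma 3.2.

The group $G$ is generated by two elements and maps onto $\Gamma/N\cong\mathbb Z^2$. Hence $G/G'\cong\mathbb Z^2$ and $G'=G\cap N$. In particular
$$H\le S\le P'\le N'\le G'.$$

Let $M\le G$ satisfy $MG'=G$. Then $MN=\Gamma$, so $N'\le M$ by Proposition 4.1. The group $G/N'$ is finitely generated and nilpotent by Lemma 3.3, and $M/N'$ maps onto its abelianization. By Lemma 1.1, $M=G$.

Thus $G$ satisfies the conditions of Lemma 1.1, and $G'\le F(G)$. The maximal subgroups of $\mathbb Z^2$ have trivial intersection, so $F(G)=G'$. □

*Proof of Theorem C.* Let $G_2=G\cap\langle N,t,y^2\rangle$. This subgroup has index two in $G$, contains $N'$ and $t$, and preserves the subset $\mathbb Z[1/d]$ of $\Omega$.

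We first note that $P'$ is perfect. The normal closure of $A$ in $P$ contains all elements $p_{[i]}p_{[j]}^{-1}$. Taking commutators of these, we see that it contains $(P')^d$. The quotient of $P$ by it is therefore abelian. So $P'$ is this normal closure, which is generated by perfect subgroups.

Let $D$ be a normal subgroup of finite index in $G_2$. It contains some $t^j$ with $j\ge1$, and $t^j$ moves each $B_{n,1}$ off itself. The double commutator argument above shows that $D$ contains $(P')_{B_{n,1}}$. Conjugating by $A_{d^{-n}R}\le N'$, we see that $D$ contains $(P')_{d^{1-n}R}$ for every $n\ge1$. So every subgroup of finite index in $G_2$ contains $N'$.

The element $(\tau_{[0]}\tau_{[1]}^{-1})_{d^{-n}R}$ of $N'$ acts on $d^{1-n}R$ as translation by $d^{1-n}$. Hence $N'$ is transitive on $\mathbb Z[1/d]$. The stabilizer $M_0$ of $0$ in $G_2$ is therefore a proper subgroup with $M_0N'=G_2$. A maximal subgroup of $G_2$ containing $M_0$ cannot contain $N'$, and so it has infinite index.

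Now suppose that $H=1$, and take $S=1$. The group $G$ contains $A$, so it is not solvable. The group $K$ acts faithfully on the rooted tree of balls in $R$. By (2), each of its elements has only finitely many distinct sections. The *activity* of an element at level $n$ is the number of balls of level $n$ in $R$ at which it has a nontrivial section. Amir, Angel and Virág [2] proved that a group generated by finitely many tree automorphisms, each with finitely many sections and with activity $O(n)$, is amenable.

We check this condition for the generators of $P$. The elements $\tau$, $\gamma$ and $a\in A$ have bounded activity. For $m=\pm1$, the first sections of $\theta^ma\theta^{-m}$ lie in $\{1,\tau,\tau^{-1}\}$, so this element has activity at most $d$.

It remains to consider $\theta\gamma\theta^{-1}$. It preserves each ball $\theta(d^j[i])$ with $j\ge0$ and $i\ne0$. Its section there is $\theta^m\beta_i\theta^{-m}$ with $m=\pm1$ if $i\le q$, and is trivial otherwise. Every ball of level $n$ in $R$ other than $\theta(d^nR)$ lies in one of these balls with $j<n$. So the activity of $\theta\gamma\theta^{-1}$ at level $n$ is at most $1+nqd$.

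Hence $P$ is amenable. So are the increasing union $N$, the extension $\Gamma$ of $N$ by $\mathbb Z^2$, and its subgroup $G$. □

Our finite presentations depend on the epimorphism onto $\mathbb Z$ given by the scaling factor. The method therefore does not decide whether an infinite finitely presented group can have a Frattini subgroup of finite index.

## REFERENCES

[1] A. Akhmedov and A. Mahmudov, *Margulis–Soifer theorem for one-relator groups*, arXiv:2609.25125.

[2] G. Amir, O. Angel and B. Virág, *Amenability of linear-activity automaton groups*, J. Eur. Math. Soc. 15 (2013), 705–730.

[3] L. Bartholdi, *Endomorphic presentations of branch groups*, J. Algebra 268 (2003), 419–443.

[4] G. Baumslag, C. F. Miller III and H. Short, *Unsolvable problems about small cancellation and word hyperbolic groups*, Bull. London Math. Soc. 26 (1994), 97–101.

[5] M. Ershov and A. Jaikin-Zapirain, *Groups of positive weighted deficiency and their applications*, J. Reine Angew. Math. 677 (2013), 71–134.

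[6] T. Gelander and Y. Glasner, *Countable primitive groups*, Geom. Funct. Anal. 17 (2008), 1479–1523.

[7] R. I. Grigorchuk, *An example of a finitely presented amenable group not belonging to the class EG*, Sb. Math. 189 (1998), 75–95.

[8] P. Hall, *The Frattini subgroups of finitely generated groups*, Proc. London Math. Soc. (3) 11 (1961), 327–352.

[9] G. Higman, *Subgroups of finitely presented groups*, Proc. Roy. Soc. London Ser. A 262 (1961), 455–475.

[10] M. Hull, *Small cancellation in acylindrically hyperbolic groups*, Groups Geom. Dyn. 10 (2016), 1077–1119.

[11] I. Kapovich, *The Frattini subgroup for subgroups of hyperbolic groups*, arXiv preprint, 2002.

[12] G. A. Margulis and G. A. Soifer, *Maximal subgroups of infinite index in finitely generated linear groups*, J. Algebra 69 (1981), 1–23.

[13] A. Myropolska, *The class $\mathcal{MN}$ of groups in which all maximal subgroups are normal*, arXiv:1509.08090.

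[14] V. Nekrashevych, *Self-similar groups*, Math. Surveys Monogr. 117, Amer. Math. Soc., 2005.

[15] P. M. Neumann, *Some questions of Edjvet and Pride about infinite groups*, Illinois J. Math. 30 (1986), 301–316.

[16] E. L. Pervova, *Everywhere dense subgroups of one group of tree automorphisms*, Proc. Steklov Inst. Math. 231 (2000), 339–350.

[17] E. L. Pervova, *Maximal subgroups of some non locally finite $p$-groups*, Internat. J. Algebra Comput. 15 (2005), 1129–1150.

[18] V. P. Platonov, *The Frattini subgroup of linear groups and finite approximability*, Dokl. Akad. Nauk SSSR 171 (1966), 798–801.

[19] D. J. S. Robinson, *A theorem on finitely generated hyperabelian groups*, Invent. Math. 10 (1970), 38–43.

[20] B. A. F. Wehrfritz, *Frattini subgroups in finitely generated linear groups*, J. London Math. Soc. 43 (1968), 619–622.
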